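# Profile of the Coherent Backscattering Revival from Weak to Strong Localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the height and shape of the revival of coherent backscattering observed with ultracold atoms by K. Müller *et al.*, Phys. Rev. Lett. **114**, 205301 (2015). For any disorder strength and any kick, the revival averaged over the kick time is exactly the Fourier transform of the distribution of energy given to the detected atoms. Its height sets a lower bound on the localization length. In weak disorder we obtain the profile for kicks up to twice the atomic momentum, and find that the accepted dephasing formula must be corrected: the width saturates at the scattering time. We also give a three-kick sequence that removes this limit, and the exact profile of a forward revival in the localized regime.

---

Weak localization is the first trace that interference leaves on transport in a disordered medium. A multiple scattering path and its time reverse carry equal phases, which raises the resistance of metals [1] and doubles the intensity scattered backwards [2]. For ultracold atoms launched with wave vector $\mathbf k_i$, this coherent backscattering (CBS) appears as a peak at $-\mathbf k_i$ in the momentum distribution [3,4]. When Anderson localization sets in, a second peak grows at $+\mathbf k_i$ [5].

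Since CBS rests on time reversal, it can be switched off and on. Micklitz, Müller and Altland predicted that a momentum kick $\Delta\mathbf k$ at time $T$ suppresses the peak except near $t=2T$ [6], and Müller *et al.* observed this revival [7]. Periodic revivals were later seen in kicked rotors [8]. Related echoes have been predicted for electrons driven by terahertz pulses [9], where their fate under strong localization was left as an open problem.

The existing theory treats the kick as a phase imprinted on an unchanged classical path. With $\delta=t-2T$, it gives for the contrast of the revival

$$
\gamma(\delta)\simeq\chi(\delta),\qquad \chi(\theta)=\big\langle e^{i\Delta\mathbf k\cdot[\mathbf r(\theta)-\mathbf r(0)]}\big\rangle , \tag{1}
$$

where the average is over the stationary classical motion. Diffusion gives $e^{-D\Delta k^2|\delta|}$ [6], about ten times narrower than the measured revival. Reference [7] recovered the measured width with a ballistic ansatz, a Gaussian of rms width $3/(\Delta k\,v)$ for atoms of speed $v$. It also argued that the revival survives strong kicks, without deriving its profile in that case. All these results assume weak disorder.

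In this letter, we first prove an exact formula for the late-time revival, valid for any disorder strength and any pulse. We then derive the profile in weak disorder, to leading order in $1/k_i\ell$, where $\ell=v\tau_s$ and $\tau_s$ is the scattering time. Equation (1) turns out to hold only for $\kappa\equiv\Delta k\,\ell\ll1$. Finally, we treat sequences of several kicks. We set $\hbar=1$.

The principle is the following. The kick moves an atom from an eigenstate of energy $E_n$ to one of energy $E_m$. The reciprocal process takes it from $E_m$ to $E_n$. The two amplitudes are equal, apart from a phase $(E_m-E_n)\delta$ due to the unequal times spent before and after the kick. The revival therefore measures the distribution of the transferred energy. But an atom launched at $\mathbf k_i$ and detected at $-\mathbf k_i$ has kept its energy to within about $1/\tau_s$. Larger transfers are filtered out by the detection, and Eq. (1) misses this filter.

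To make this exact, consider a finite lattice of any dimension. Its Hamiltonian $H$ is real and symmetric, with fixed hopping terms and with site energies that have a joint probability density. Let $E_n$ be its eigenvalues and $\phi_n$ its real eigenvectors. With probability one,

$$
E_m+E_n=E_{m'}+E_{n'}\quad\text{only if}\quad\{m,n\}=\{m',n'\}. \tag{2}
$$

Indeed, the product of $E_m+E_n-E_{m'}-E_{n'}$ over all distinct unordered pairs, taken in both orders, is a symmetric polynomial in the eigenvalues. It is therefore a polynomial in the site energies. It is nonzero when site $j$ has energy $3^j\Lambda$ with $\Lambda$ large, so its zeros have measure zero.

Let $\psi$ be the normalized plane wave $\mathbf k_i$, and write $c_n=\langle\phi_n|\psi\rangle$ and $\rho_n=|c_n|^2$. The atoms evolve for a time $T$, receive a pulse with an arbitrary propagator $U$, and evolve for a further time $T+\delta$. They are detected in the state $\psi^*$, of wave vector $-\mathbf k_i$. Since $\phi_m$ is real, $\langle\psi^*|\phi_m\rangle=c_m$, and the amplitude is

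$$
a=\sum_{m,n}c_mc_nU_{mn}\,e^{-i(E_m+E_n)T}e^{-iE_m\delta}. \tag{3}
$$

We average $|a|^2$ over $T$, on a window whose length tends to infinity, as is done for the unkicked peaks in Ref. [10]. By Eq. (2), the term $(m,n)$ interferes only with itself and with $(n,m)$. With $\omega_{mn}=E_m-E_n$, the averaged probability is $B[1+\gamma(\delta)]$, where

$$
B=\sum_{m,n}\rho_m\rho_n|U_{mn}|^2,\qquad
\gamma(\delta)=\frac1B\sum_{m\ne n}\rho_m\rho_nU_{mn}U_{nm}^*\,e^{-i\omega_{mn}\delta}. \tag{4}
$$

The mean of $\gamma$ over $\delta$ is zero, so $B$ is the baseline measured at $-\mathbf k_i$ away from the revival. Expanding the square below shows that the height of the revival is

$$
\gamma(0)=1-f-\frac1{2B}\sum_{m,n}\rho_m\rho_n|U_{mn}-U_{nm}|^2,\qquad
f=\frac1B\sum_n\rho_n^2|U_{nn}|^2 . \tag{5}
$$

There are thus exactly two ways to lose contrast. The first is measured by $f$, the fraction of the baseline due to atoms that the pulse leaves in their eigenstate. The second is the antisymmetric part of $U$. It vanishes for a real potential pulse that is symmetric in time, because transposition reverses the time ordering of $U$. This extends to all disorder and pulse strengths a remark made for diffusive motion in Ref. [6]. It also quantifies the effect of asymmetric pulse tails, such as the eddy currents suspected in Ref. [7].

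An instantaneous kick, $U=K=e^{i\Delta\mathbf k\cdot\mathbf r}$, is symmetric. With $M_{mn}=|K_{mn}|^2$, Eq. (4) becomes

$$
\boxed{\;\gamma(\delta)=\frac{\sum_{m\ne n}\rho_m\rho_nM_{mn}\cos(\omega_{mn}\delta)}{\sum_{m,n}\rho_m\rho_nM_{mn}},\qquad \gamma(0)=1-f.\;} \tag{6}
$$

The weights are nonnegative and give the distribution of energy transfers among the detected atoms. The revival is therefore even in $\delta$ and has its maximum exactly at $t=2T$. This holds in a single realization of the disorder. For an ensemble, one averages the numerator and the denominator separately.

The height in Eq. (6) is a probe of Anderson localization. The matrix $M$ is symmetric and its rows sum to one. Using $\rho_m\rho_n\le(\rho_m^2+\rho_n^2)/2$, we get $B\le\sum_n\rho_n^2$, and hence

$$
f\ge\frac{\sum_n\rho_n^2M_{nn}}{\sum_n\rho_n^2}.
$$

Let $z$ be the coordinate along the kick and $\xi_n^2$ its variance in the state $\phi_n$. Then

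$$
M_{nn}=\sum_{\mathbf r,\mathbf r'}\phi_n(\mathbf r)^2\phi_n(\mathbf r')^2\cos[\Delta k(z-z')]\ \ge\ 1-\Delta k^2\xi_n^2 .
$$

Combining the two inequalities gives

$$
\gamma(0)\le\Delta k^2\xi^2,\qquad \xi^2=\frac{\sum_n\rho_n^2\xi_n^2}{\sum_n\rho_n^2}. \tag{7}
$$

The bound does not involve the size of the sample. A revival of height $\gamma(0)$ thus certifies a localization length $\xi\ge\sqrt{\gamma(0)}/\Delta k$, with no model of the disorder. The mechanism is that of the Mössbauer effect [11]. A localized atom can absorb the kick without changing its state, and it then contributes equally at all $\delta$. For states that fill a large sample evenly, $K_{nn}$ vanishes, and the revival has full height.

We now turn to the shape of the revival in a weakly disordered continuum, of dimension two or three, at times short compared with any localization time. The potential is Gaussian and statistically isotropic, with $\overline{|V_{\mathbf q}|^2}=C(q)/\Omega$ in a volume $\Omega$. The rate of scattering between directions $\mathbf e$ and $\mathbf e'$ is $\Gamma(\mathbf e,\mathbf e')=2\pi\nu\,C(k_i|\mathbf e-\mathbf e'|)$, where $\nu$ is the density of states per unit volume. Its mean over $\mathbf e'$ is $1/\tau_s$.

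We let $k_i\ell\to\infty$ at fixed $t/\tau_s$ and $\kappa$, and use the standard diagrammatic rules for this limit [2]. An amplitude is damped by $e^{-t/2\tau_s}$, and only the ladder and maximally crossed pairings of two amplitudes survive.

We allow an arbitrary uniform force $\mathbf F(s)$, with accumulated momentum $\mathbf q(s)=\int_0^s\mathbf F$ of order $1/\ell$. The canonical momentum $\mathbf p=\mathbf k-\mathbf q(s)$ is conserved between collisions. The kinetic energy is $p^2/2m+\mathbf v\cdot\mathbf q+q^2/2m$, with $\mathbf v=\mathbf p/m$, and its last term gives only a global phase.

Consider $N$ collisions at times $s_1<\dots<s_N$. They separate flights of durations $u_0,\dots,u_N$ and momenta $\mathbf p_0=\mathbf k_i,\dots,\mathbf p_N=-\mathbf k_i-\mathbf q(t)$. The amplitude is

$$
a_N=(-i)^Ne^{-t/2\tau_s}\sum_{\mathbf p_1\dots\mathbf p_{N-1}}\ \prod_{j=1}^NV_{\mathbf p_j-\mathbf p_{j-1}}\int ds_1\cdots ds_N\,e^{-iS},
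$$

$$
S=\sum_{j=0}^N\epsilon_ju_j+\int_0^t\dot{\mathbf r}\cdot\mathbf q\,ds .
$$

Here $\epsilon_j=(p_j^2-k_i^2)/2m$, and $\mathbf r(s)$ is the path with velocities $\mathbf v_j$ and collision points $\mathbf r_j$. We extend this path along straight lines outside $[0,t]$. We have $\epsilon_0=0$ and, to leading order, $\epsilon_N=-\mathbf v_N\cdot\mathbf q(t)$. An integration by parts then gives

$$
S=\sum_{j=1}^{N-1}\epsilon_ju_j+\mathbf q(t)\cdot\mathbf r_N-\int_0^t\mathbf F\cdot\mathbf r\,ds . \tag{8}
$$

In the ladder pairing, the conjugate amplitude, marked by primes, has the same momenta. The sum over each $|\mathbf p_j|$ gives a factor $2\pi\nu\Omega\,\delta(u_j-u_j')$ for $1\le j\le N-1$. The inner flights thus have equal durations, but one time integration remains. All the primed collisions may occur earlier by a common amount $\sigma$, so that $\mathbf r'(s)=\mathbf r(s+\sigma)$. They must lie in $[0,t]$, which requires $-u_N<\sigma<u_0$.

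In the crossed pairing, $\mathbf p'_j=-\mathbf q(t)-\mathbf p_{N-j}$, so the same momentum transfers occur in reverse order. Then $\epsilon'_{N-j}=\epsilon_j+\mathbf v_j\cdot\mathbf q(t)$, and the sums over $|\mathbf p_j|$ impose $u'_{N-j}=u_j$. The primed path is $\mathbf r'(s)=\mathbf r(t-s+\sigma)$, with the same range of $\sigma$. The shifts of the energies add $\mathbf q(t)\cdot(\mathbf r_N-\mathbf r_1)$ to $S'$. Since $\mathbf r'_N=\mathbf r_1$, the terms containing $\mathbf q(t)$ cancel in $S-S'$, as they do for the ladder.

In both pairings, the $N$ factors $C/\Omega$ and the $N-1$ factors $2\pi\nu\Omega$ combine into $\prod\Gamma/(2\pi\nu\Omega)$. The probability of detection at $-\mathbf k_i$ is therefore $P_L+P_C$, with

$$
\begin{aligned}
P_L&=\frac1{2\pi\nu\Omega}\Big\langle\int_{-u_N}^{u_0}d\sigma\;e^{\,i\int_0^t\mathbf F(s)\cdot[\mathbf r(s)-\mathbf r(s+\sigma)]\,ds}\Big\rangle_{N\ge1},\\[2pt]
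P_C&=\frac1{2\pi\nu\Omega}\Big\langle\int_{-u_N}^{u_0}d\sigma\;e^{\,i\int_0^t\mathbf F(s)\cdot[\mathbf r(s)-\mathbf r(t-s+\sigma)]\,ds}\Big\rangle_{N\ge2}.
\end{aligned} \tag{9}
$$

The brackets sum over Boltzmann trajectories that start along $\mathbf k_i$ and end along $-\mathbf k_i$, with weight $e^{-t/\tau_s}\prod\Gamma$. Equation (9) holds at all times in this limit. The phase-imprint picture amounts to keeping only $\sigma=0$ in the exponents.

For a single kick, the two phases are $\Delta\mathbf k\cdot[\mathbf r(T)-\mathbf r(T+\sigma)]$ and $\Delta\mathbf k\cdot[\mathbf r(T)-\mathbf r(T+\delta+\sigma)]$. Let $T$ be long compared with the time in which the walk forgets its direction. Single scattering is then negligible, and the final direction is uniform. The first flight, the last flight and the part of the path near $T$ become independent. Both $u_0$ and $u_N$ are exponentially distributed with mean $\tau_s$, so a given $\sigma$ is allowed with probability $e^{-|\sigma|/\tau_s}$. The contrast $P_C/P_L$ becomes

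$$
\boxed{\;\gamma(\delta)=\frac{\displaystyle\int_{-\infty}^{\infty}d\sigma\;e^{-|\sigma|/\tau_s}\,\chi(\delta+\sigma)}{\displaystyle\int_{-\infty}^{\infty}d\sigma\;e^{-|\sigma|/\tau_s}\,\chi(\sigma)}\;} \tag{10}
$$

for any $\kappa$ and any angular dependence of the scattering.

Equation (10) replaces Eq. (1), and it passes three checks. Without a kick, $P_L=\tau_s/\pi\nu\Omega$, the known background [3,12]. For $\kappa\ll1$, $\chi$ varies slowly and the result of Ref. [6] is recovered. Finally, Eq. (10) also follows from Eq. (6) if $\rho_n$ is replaced by the Lorentzian spectral function and $M_{mn}$ by the dynamic structure factor, the Fourier transform of $\chi$ [13]. The factor $e^{-|\sigma|/\tau_s}$ is then the transform of the two convolved Lorentzians, which is the filter announced above. The filter can be undone, since Eq. (10) implies $\chi\propto\gamma-\tau_s^2\gamma''$.

The argument extends to kicks of the order of $k_i$, with $0<\Delta k<2k_i$, which deflect the atoms. Here $\kappa\gg1$. The kick must fall in the same flight of the two paired paths. Otherwise their momenta differ by $\Delta\mathbf k$ on further flights, each of which costs a factor of order $1/\kappa$.

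Let the kicked flight have momentum $\mathbf k$ for a time $\alpha$, and $\mathbf k+\Delta\mathbf k$ for a time $\beta$. Both momenta can lie on the energy shell, as noted in Ref. [7]. Their two energies are independent variables with a smooth joint density there. Integrating over them gives two delta functions instead of one: $(\alpha',\beta')=(\alpha,\beta)$ for the ladder, and $(\alpha',\beta')=(\beta,\alpha)$ for the crossed pairing.

No free shift now remains. Let $X$ be the time from the first collision to the kick, and $Y$ the time from the kick to the last collision. The direct path obeys $u_0+X=T$ and $Y+u_N=T+\delta$. The reversed path obeys $u_0'+Y=T$ and $X+u_N'=T+\delta$. Hence

$$
u_0'=u_N-\delta,\qquad u_N'=u_0+\delta .
$$

The two pairings have equal weights. Their phases cancel, because the two outer flights have the same energy and $u_0'+u_N'=u_0+u_N$. They differ only in that $u_0'$ and $u_N'$ must be positive. The contrast is thus the probability that $u_N>\delta$ when $\delta>0$, and that $u_0>-\delta$ when $\delta<0$. At long times,

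$$
\gamma(\delta)=e^{-|\delta|/\tau_s}. \tag{11}
$$

This is also the limit $\kappa\to\infty$ of Eq. (10), in which $\chi$ acts as a delta function. The profile after a strong kick depends neither on the strength of the kick nor on the transport time $\tau^\star$. It measures $\tau_s$ directly.

The whole crossover can be followed through the width $\tau_{\rm rev}=\int_0^\infty\gamma\,d\delta$. With $\hat\chi(\lambda)=\int_0^\infty e^{-\lambda\theta}\chi(\theta)\,d\theta$, integration of Eq. (10) gives

$$
\tau_{\rm rev}=\tau_s\,\hat\chi(0)/\hat\chi(1/\tau_s). \tag{12}
$$

Take a planar walk whose direction is randomized at a rate $g$. A single flight contributes

$$
I=\int_0^\infty e^{-(\lambda+g)u}J_0(\Delta k\,vu)\,du=\big[(\lambda+g)^2+\Delta k^2v^2\big]^{-1/2}.
$$

Summing over flights gives $\hat\chi=I+gI\hat\chi$, and so the known result $\hat\chi=1/(I^{-1}-g)$ [14]. For isotropic scattering, $g=1/\tau_s$, and

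$$
\tau_{\rm rev}=\tau_s\,\frac{\sqrt{4+\kappa^2}-1}{\sqrt{1+\kappa^2}-1}\ >\ \tau_s . \tag{13}
$$

The table compares $\tau_{\rm rev}/\tau_s$ from Eq. (13) with the same integral of the two earlier profiles.

| $\kappa$ | 0.1 | 0.5 | 1 | 2 | 4 | 10 |
|---|---|---|---|---|---|---|
| Eq. (13) | 201 | 8.99 | 2.98 | 1.48 | 1.11 | 1.02 |
| Diffusion [6], $2/\kappa^2$ | 200 | 8 | 2 | 0.5 | 0.125 | 0.02 |
| Ansatz [7], $3\sqrt{\pi/2}/\kappa$ | 37.6 | 7.52 | 3.76 | 1.88 | 0.94 | 0.38 |

For $0.5\le\kappa\le4$, the product $\kappa\,\tau_{\rm rev}/\tau_s$ stays between 2.8 and 4.5, while the ansatz gives 3.76. The empirical $1/\Delta k$ law, with roughly its observed prefactor, thus appears here as a crossover. It must fail for both weaker and stronger kicks.

In the experiment [7], $\Delta k\,v=10.6\ \mathrm{ms^{-1}}$, $\tau_s=0.22$ ms and $\tau^\star=0.6$ ms. The fitted Gaussian corresponds to $\tau_{\rm rev}=0.35\pm0.05$ ms. With no adjustable parameter, Eq. (13) gives 0.30 ms. To allow for anisotropy, we may set $g=1/\tau^\star$ and treat the other collisions as purely forward, and Eq. (12) then gives 0.26 ms. For that same walk, Eq. (1) gives 0.11 ms, and the diffusion approximation gives 0.03 ms. The energy filter thus removes much of the discrepancy. The comparison is only indicative, since the experiment had $k_i\ell\approx3$, $T<3\tau^\star$ and a non-Gaussian speckle potential.

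The saturation of the width can be overcome, because the filter constrains only the total energy transfer. We add to the kick at $T$ two identical kicks at $T_1$ and $t-T_1$, which can absorb the energy it delivers. All three kicks are far from each other and from the ends of the sequence, on the scale of $\tau^\star$.

In the crossed phase of Eq. (9), the two outer kicks combine into $\Delta\mathbf k\cdot[\mathbf r(T_1)-\mathbf r(T_1+\sigma)]$ and the same expression at $t-T_1$. These increments and the central one are independent, so

$$
\gamma_3(\delta)=\frac{\int d\sigma\;e^{-|\sigma|/\tau_s}\chi(\sigma)^2\chi(\delta+\sigma)}{\int d\sigma\;e^{-|\sigma|/\tau_s}\chi(\sigma)^3}
\ \xrightarrow[\ \kappa\to\infty\ ]{}\
\frac{\int dx\;J_0(x)^2J_0(x+\Delta k\,v\delta)}{\int dx\;J_0(x)^3}. \tag{14}
$$

The limit is written for isotropic scattering in two dimensions, at fixed $\Delta k\,v\delta$. At fixed $x=\Delta k\,v\sigma$, the motion becomes ballistic and $\chi\to J_0(x)$.

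To justify taking the limit under the integral, note that $\chi(\sigma)$ is the mean of a product of factors $J_0$, one for each flight. With $n$ collisions the longest flight lasts at least $|\sigma|/(n+1)$, and the mean of $n$ is $|\sigma|/\tau_s$. Since $|J_0(x)|\le|x|^{-1/2}$, we obtain $|\chi|\le[(1+|\sigma|/\tau_s)/|x|]^{1/2}$. The integrands are therefore dominated at large $|x|$ by a multiple of $|x|^{-3/2}$.

The limiting profile has unit height, depends only on $\Delta k\,v\delta$, and tends to zero for large arguments. Its width at half maximum is thus of order $1/(\Delta k\,v)$, narrower than Eq. (11) by a factor of order $\kappa$. The number of detected atoms is of the same order as with one kick, since $P_L\propto1/(\Delta k\,v)$ in both cases.

Two kicks produce instead a revival in the forward direction, at $t=2(T_2-T_1)$. It was predicted in Ref. [6] as a small two-loop correction, and Eq. (2) gives it at any disorder strength. Apply $K$ at $T_1$ and at $T_2$, and write $t_3=t-T_2$ and $\delta=2(T_2-T_1)-t$. The amplitude for detection at $+\mathbf k_i$ is

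$$
\sum_{l,m,n}c_l^*K_{lm}K_{mn}c_n\;e^{-i(E_n+E_m)T_1}\,e^{-i(E_l+E_m)t_3}\,e^{-iE_m\delta}.
$$

We average its squared modulus over $T_1$ and $t_3$ independently. Two terms interfere only if $\{n,m\}=\{n',m'\}$ and $\{l,m\}=\{l',m'\}$. For $m=m'$ the terms are identical, and they form the baseline. For $m\ne m'$ we must have $l=n=m'$ and $l'=n'=m$. The contrast is therefore

$$
\gamma_F(\delta)=\frac{\sum_{m\ne n}\rho_m\rho_nM_{mn}^2\cos(\omega_{mn}\delta)}{\sum_m\big(\sum_nM_{mn}\rho_n\big)^2}. \tag{15}
$$

The numerator is at most $B\max_{m\ne n}M_{mn}$. The forward revival thus requires the kick to couple a state appreciably to individual partners. This happens between overlapping localized states, but not in a large metal, where the coupling is shared among a number of states that grows with the volume.

In conclusion, we have shown that the CBS revival is a spectroscopy of the energy transferred by the kick. Its height bounds the localization length. In weak disorder its width saturates at the scattering time for one kick, and keeps decreasing for three.

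The results have two levels of rigor. Equations (4)–(7) and (15) are exact, but they concern a finite sample and an average over long times. Equations (9)–(14) describe times before localization, to leading order in the standard weak-disorder expansion. Finite times in strong disorder remain open, and we report no new measurement or simulation. A direct test would be to repeat the experiment of Ref. [7] at larger $k_i\ell$ and $\kappa\approx10$. The integrated width should then stay near $\tau_s$, more than twice the value given by the ballistic ansatz.

---

[1] G. Bergmann, Phys. Rep. **107**, 1 (1984).

[2] E. Akkermans and G. Montambaux, *Mesoscopic Physics of Electrons and Photons* (Cambridge University Press, 2007).

[3] N. Cherroret, T. Karpiuk, C. A. Müller, B. Grémaud, and C. Miniatura, Phys. Rev. A **85**, 011604 (2012).

[4] F. Jendrzejewski *et al.*, Phys. Rev. Lett. **109**, 195302 (2012).

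[5] T. Karpiuk *et al.*, Phys. Rev. Lett. **109**, 190601 (2012).

[6] T. Micklitz, C. A. Müller, and A. Altland, Phys. Rev. B **91**, 064203 (2015).

[7] K. Müller, J. Richard, V. V. Volchkov, V. Denechaud, P. Bouyer, A. Aspect, and V. Josse, Phys. Rev. Lett. **114**, 205301 (2015).

[8] C. Hainaut *et al.*, Phys. Rev. Lett. **118**, 184101 (2017); Nat. Commun. **9**, 1382 (2018).

[9] Z.-L. Li, X.-H. Li, and Y. Wan, arXiv:2404.16867; see also H. Zhou and Y. Wan, arXiv:2610.16462.

[10] K. L. Lee, B. Grémaud, and C. Miniatura, Phys. Rev. A **90**, 043605 (2014); S. Ghosh *et al.*, Phys. Rev. A **90**, 063602 (2014).

[11] H. J. Lipkin, Ann. Phys. (N.Y.) **9**, 332 (1960).

[12] T. Scoquart, T. Wellens, D. Delande, and N. Cherroret, arXiv:2006.02889.

[13] L. Van Hove, Phys. Rev. **95**, 249 (1954).

[14] J. Masoliver, J. M. Porrà, and G. H. Weiss, Physica A **193**, 469 (1993).
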